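\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\title{The topology of toric $3$-Sasakian manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integer cohomology ring of the toric $3$-Sasakian manifolds in every dimension $4n-1\geqslant7$, extending Hepworth's calculation in dimension $7$.
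The torsion is a simplicial critical group, and its order is a weighted count of Kalai's higher-dimensional trees.
In dimension $7$ we find the optimal growth exponent of this order in terms of $b_2$, and we show that the classification problem has a threshold at $b_2=3$.
For $b_2\geqslant 3$, almost every one of the manifolds is determined up to isometry by its homotopy type.
For $b_2=2$, almost none is.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background and results.}
A compact $3$-Sasakian manifold of dimension $4n-1$ is \emph{toric} if an $n$-torus acts on it effectively by automorphisms.
Boyer, Galicki, Mann and Rees \cite{BGMR} obtained such manifolds as reductions of spheres by tori, and Bielawski \cite{Bi2} proved that every simply connected one arises in this way.
Hepworth \cite{H} found their integer cohomology ring when $n=2$.
He presented this as a first step towards classifying the manifolds, and towards deciding how many $3$-Sasakian structures one manifold can carry.

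In this article we find the ring for every $n\geqslant2$.
We then return to dimension $7$, where we solve the classification problem for almost all of the manifolds with $b_2\geqslant3$.

Fix $n\geqslant2$ and $k\geqslant1$, and put $m=n+k$ and $[m]=\{1,\ldots,m\}$.
Let $\Omega$ be an $m\times k$ integer matrix, and let $e_1,\ldots,e_m$ be the standard basis of $\R^m$.
For an ordered $n$-tuple $B=(p_1,\ldots,p_n)$ in $[m]$ set
\[\Delta_B=\det(e_{p_1},\ldots,e_{p_n},\Omega).\]
Up to sign, this is the minor of $\Omega$ on the rows outside $B$.

\begin{condition}\label{Cond}
We call $\Omega$ \emph{nondegenerate} if $\Delta_B\neq0$ whenever the entries of $B$ are distinct.
We call it \emph{admissible} if, in addition, any $k+1$ of its rows generate $\Z^k$.
\end{condition}

A nondegenerate $\Omega$ gives a compact $3$-Sasakian orbifold $S_\Omega$ of dimension $4n-1$, which is a manifold if $\Omega$ is admissible \cite{BGMR}.
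The Betti numbers are due to Bielawski \cite{Bi1}.
To our knowledge, the integer cohomology was known in the following two cases.

\begin{thm*}[Boyer, Galicki, Mann \cite{BGM1}]
If $\Omega$ is admissible and $k=1$, then $H^{2n}(S_\Omega)$ is cyclic, generated by the $n$th power of a generator of $H^2(S_\Omega)$.
Its order is the $n$th elementary symmetric function of the absolute values of the entries of $\Omega$.
\end{thm*}

\begin{thm*}[Hepworth \cite{H}]
If $\Omega$ is admissible and $n=2$, then $H^4(S_\Omega)$ is a finite quotient of $\Sym^2H^2(S_\Omega)$ by explicit three-term relations.
Its order is $\sum_{\mathbf t}\prod_{\{p,q\}\in\mathbf t}|\Delta_{pq}|$, summed over the trees $\mathbf t$ on $[m]$.
In particular the order is at least $(k+2)^k$.
\end{thm*}

Our first theorem contains both results.
Let $L=H^2(BT^k)$, with its standard basis $\xi_1,\ldots,\xi_k$, and put $v_p=\sum_i\Omega_{pi}\xi_i$.
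For $B=(p_1,\ldots,p_n)$ put $V_B=\sign(\Delta_B)v_{p_1}\cdots v_{p_n}$.
Define $G_\Omega$ to be the quotient of $\Sym^nL$ by the elements
\begin{equation}\label{Rho}
\rho_{p_0\ldots p_n}=\sum_{i=0}^n(-1)^iV_{(p_0,\ldots,\widehat{p_i},\ldots,p_n)},\qquad p_0<\cdots<p_n.
\end{equation}
Given a set $\mathbf t$ of $n$-element subsets of $[m]$, let $X_{\mathbf t}$ be the simplicial complex whose faces are the members of $\mathbf t$ and all subsets of $[m]$ of size less than $n$.
Following Kalai \cite{Ka}, we call $\mathbf t$ a \emph{hypertree} if it has $\binom{m-1}{n-1}$ members and $\widetilde H_{n-2}(X_{\mathbf t})$ is finite.
When $n=2$ the hypertrees are the trees.

\begin{thm}\label{Main}
Let $\Omega$ be admissible. Then
\begin{align*}
H^{2j}(S_\Omega)&=\Sym^jL &&(0\leqslant j<n),\\
H^{2n}(S_\Omega)&=G_\Omega,\\
H^{4n-1-2j}(S_\Omega)&=\Hom(\Sym^jL,\Z) &&(0\leqslant j<n),
\end{align*}
and the other groups vanish.
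The even part is a quotient ring of $\Sym L$, it acts on the odd part by contraction, and products of odd classes are zero.
The group $G_\Omega$ is finite, and
\begin{equation}\label{Order}
|G_\Omega|=\sum_{\text{hypertrees }\mathbf t}|\widetilde H_{n-2}(X_{\mathbf t})|^2\prod_{B\in\mathbf t}|\Delta_B|.
\end{equation}
If $\Omega$ is only nondegenerate, then \eqref{Order} still holds, and the description above is valid in degrees at most $2n$ for the integer orbifold cohomology of $S_\Omega$.
\end{thm}

By \cite{BGM2}, the manifolds not covered by the two earlier theorems have dimension $11$ or $15$ and $k=2,3,4$; the orbifolds exist for all $n$ and $k$.
The squared factor in \eqref{Order} is already needed in dimension $11$ with $k=3$, where the six-vertex projective plane is a hypertree.
For admissible $\Omega$ we also identify $G_\Omega$ with the cokernel of a weighted Laplacian (Proposition \ref{GProp}).
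It is thus a weighted version of the critical group of Duval, Klivans and Martin \cite{DKM}.

Kalai \cite{Ka} proved that $\sum_{\mathbf t}|\widetilde H_{n-2}(X_{\mathbf t})|^2=m^{\binom{m-2}{n-1}}$, and so we have:

\begin{cor}
$|H^{2n}(S_\Omega)|\geqslant(n+k)^{\binom{n+k-2}{n-1}}$.
\end{cor}

In the remaining results $n=2$ and $\Omega$ is admissible, so that $S_\Omega$ is a $7$-manifold with $b_2=k$.
The first of them replaces the exponent $k$ in Hepworth's bound by $2k$, which is optimal.

\begin{thm}\label{Growth}
The least order of $H^4(S_\Omega)$ among the $7$-manifolds with $b_2=k$ lies between
\[\bigl((k+2)^2/13\bigr)^{k}\qquad\text{and}\qquad\bigl((k+2)^2/2\bigr)^{k+1}.\]
Its logarithm is therefore $2k\log k+O(k)$.
\end{thm}

Put $h_p=\sum_q|\Delta_{pq}|$.
In Section \ref{Massey} we compute the Massey products of $S_\Omega$ in terms of an explicit positive definite form $I$ on $H^2(S_\Omega)$, with the following consequence.

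\begin{thm}\label{Volume}
If $k\geqslant3$, then every homotopy equivalence between $S_\Omega$ and $S_{\Omega'}$ preserves the form $I$.
Moreover the two $3$-Sasakian metrics have the same volume, and $\prod h_p=\prod h'_p$.
\end{thm}

To state the last theorem, let $w_p$ be the image of $e_p$ in $\Z^m/\Omega\Z^k\cong\Z^2$.
The tuples $w=(w_1,\ldots,w_m)$ that occur are those made of pairwise independent primitive vectors which generate $\Z^2$, and $w$ determines $S_\Omega$.
These tuples have positive density in $\Z^{2m}$, by Ekedahl's sieve \cite{P}.
For fixed $k$, we say that a property holds for \emph{almost all} $\Omega$ if it fails for only $o(Y^{2m})$ of the tuples with entries in $[-Y,Y]$.

\begin{thm}\label{Rigidity}\hfill
\begin{enumerate}
\item Let $k\geqslant3$. For almost all $\Omega$, every $S_{\Omega'}$ homotopy equivalent to $S_\Omega$ is isometric to $S_\Omega$.
\item Let $k=2$ and $\delta>0$. For almost all $\Omega$, at least $|H^4(S_\Omega)|^{1/3-\delta}$ pairwise non-isometric manifolds $S_{\Omega'}$ are homotopy equivalent to $S_\Omega$.
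\end{enumerate}
\end{thm}

Thus, for almost all $\Omega$ with $k\geqslant3$, the classifications up to homotopy, homeomorphism, diffeomorphism and isometry agree, and $S_\Omega$ has just one toric $3$-Sasakian metric up to isometry.
By contrast, Chinburg, Escher and Ziller \cite{CEZ} found a manifold with $k=1$ that has two.
We do not know whether the exceptional set in the first part is empty.
Nor do we obtain the diffeomorphism classification for $k=2$.

\subsection{The construction of the $S_\Omega$.}
The torus $T^m$ acts on the unit sphere $S^{4m-1}\subset\H^m$ by left multiplication in each coordinate, with moment map $\mu(\mathbf x)=(\bar x_pix_p)_{p}$.
The matrix $\Omega$ gives a homomorphism $T^k\to T^m$, and we set
\[N_\Omega=\{\mathbf x\in S^{4m-1}\mid\Omega^t\mu(\mathbf x)=0\},\qquad S_\Omega=T^k\backslash N_\Omega.\]
If $\Omega$ is nondegenerate, then $N_\Omega$ is a regular level set on which $T^k$ has finite stabilisers.
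If $\Omega$ is admissible, the action is free \cite{BGMR}.
We write $H^\ast(S_\Omega)$ for $H^\ast(ET^k\times_{T^k}N_\Omega)$, which is the ordinary cohomology in the admissible case.
Right multiplication by unit quaternions induces the locally free $S^3$-action generated by the Reeb fields.

Two matrices are \emph{equivalent} if they differ by permuting rows, negating rows, and right multiplication by $GL_k(\Z)$.
Equivalent matrices give isometric spaces.
When $n=2$ and $\Omega$ is admissible, $S_\Omega$ is simply connected \cite{BGMR} and spin \cite{H}.

\subsection{Outline of the article.}
The idea of passing through the Borel construction for the larger torus $T^m$ is taken from \cite{H}.
Section \ref{Action} describes the $T^m$-action on $N_\Omega$.
In Section \ref{Borel} we use a Leray spectral sequence, in which the boundary operator of a simplex appears, to study its Borel construction.
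Section \ref{Group} finds the order of $G_\Omega$, and Section \ref{MainProof} proves Theorem \ref{Main}.

Sections \ref{GrowthSec}--\ref{Two} concern dimension $7$ and prove Theorems \ref{Growth}--\ref{Rigidity}.
They use the volume and tree formulas of Gulotta, Herzog and Pufu \cite{GHP}, and Kreck's classification theorem \cite{K1,K2}.
Our calculation of the Massey products makes explicit the model used by Fern\'andez, Ivanov and Mu\~noz \cite{FIM} to prove non-formality, and we regard these products as a tensor in the manner of Crowley and Nordstr\"om \cite{CN}.
Generalised Kreck--Stolz invariants for the $S_\Omega$ are developed in Hepworth's thesis \cite{HT}.
We have not seen the thesis, and there may be some overlap with Proposition \ref{MasseyProp}.

\section{The action of $T^m$ on $N_\Omega$.}\label{Action}
Let $\Omega$ be nondegenerate.
Put $W=\R^m/\Omega\R^k$ and let $w_p\in W$ be the image of $e_p$.
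Give $W$ the volume form for which $\det(w_{p_1},\ldots,w_{p_n})=\Delta_{(p_1,\ldots,p_n)}$.
Any $n$ of the $w_p$ form a basis of $W$.
For $A\subset[m]$ let $T^A\subset T^m$ be the coordinate subtorus, and define
\begin{align*}
\Sigma&=\{a\in\Hom(W,\Im\H)\mid{\textstyle\sum_p}|a(w_p)|=1\},\\
\Sigma_A&=\{a\in\Sigma\mid a(w_p)=0\text{ for all }p\in A\}.
\end{align*}

\begin{lemma}\label{Orbits}
The equations $\bar x_pix_p=a(w_p)$ identify $T^m\backslash N_\Omega$ with $\Sigma$.
The stabiliser of a point over $a$ is $T^{A(a)}$, where $A(a)=\{p\mid a(w_p)=0\}$.
The space $\Sigma_A$ is a sphere of dimension $3(n-|A|)-1$ if $|A|<n$, and is empty otherwise.
\end{lemma}
\begin{proof}
The map $x\mapsto\bar xix$ from $\H$ to $\Im\H$ is onto, its fibres are the orbits of the circle, and $|\bar xix|=|x|^2$.
The kernel of $\Omega^t$ on $(\Im\H)^m$ consists of the vectors $(a(w_p))_p$.
This gives the first two claims.
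The third holds because any $n$ of the $w_p$ are independent.
\end{proof}

\section{The Borel construction of $T^m$ on $N_\Omega$.}\label{Borel}
Write $\NN=ET^m\times_{T^m}N_\Omega$, with projection $\pi\colon\NN\to BT^m$.
Write $H^\ast(BT^m)=\Z[u_1,\ldots,u_m]$ and $u_A=\prod_{p\in A}u_p$.
Let $(C_\ast,\partial)$ be the augmented oriented chain complex of the simplex with vertex set $[m]$, and let $\ZZ\subset C_{n-1}$ be the group of cycles.
Since $\Delta_B$ is alternating in $B$, the rule
\[[B]\mapsto\sign(\Delta_B)u_B\]
identifies $C_{n-1}$ with the span of the squarefree monomials in $H^{2n}(BT^m)$.
The substitution $u_p\mapsto v_p$ sends $[B]$ to $V_B$, and sends $\ZZ=\partial C_n$ onto the span of the elements \eqref{Rho}.

\begin{thm}\label{BorelThm}
The map $\pi^\ast\colon H^i(BT^m)\to H^i(\NN)$ is an isomorphism for $i<2n$.
For $i=2n$ its kernel is $\ZZ$ and its cokernel is torsion-free.
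\end{thm}
\begin{proof}
We use the Leray spectral sequence $E_2^{s,t}=H^s(\Sigma;\mathcal H^t)$ of $\NN\to\Sigma$.
The stalk of $\mathcal H^t$ at $a$ is $H^t(BT^{A(a)})$.
The constant sheaf $H^t(BT^m)$ maps onto $\mathcal H^t$, and on this stalk the map kills exactly the monomials whose support is not contained in $A(a)$.
So $\mathcal H^t=0$ for odd $t$, and
\[E_2^{s,2j}=\bigoplus_{M}H^s(\Sigma_{\operatorname{supp}M})\cdot M,\]
where $M$ runs over the monomials of degree $j$ in the $u_p$.

The column $s=0$ is free on the monomials involving fewer than $n$ variables.
It lies in the image of $\pi^\ast$, so it supports no differentials.
A monomial $M$ in $r<n$ variables contributes one further copy of $\Z$, in total degree
\[3(n-r)-1+2j\ \geqslant\ 3n-1-r\ \geqslant\ 2n.\]
Equality holds throughout only if $j=r=n-1$.
This proves the claim for $i<2n$.
It also gives an exact sequence
\[0\to F\to H^{2n}(\NN)\to E_2^{0,2n}\to0,\qquad F\subset\bigoplus_{|A|=n-1}H^2(\Sigma_A)\cdot u_A.\]
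The non-squarefree monomials map to a basis of $E_2^{0,2n}$, and $C_{n-1}$ maps into $F$.
Hence $\pi^\ast$ has the same kernel and cokernel in degree $2n$ as the map $C_{n-1}\to F$.

By naturality, the $A$-component of an element of $F$ is found by restricting to the part $\NN_A$ of $\NN$ lying over $\Sigma_A$.
There $T^A$ acts trivially and $T^m/T^A$ acts freely, so
\[H^\ast(\NN_A)=H^\ast(\Sigma_A)[u_p\mid p\in A].\]
Choose an ordering of $A$.
Identify $\Sigma_A$ with the unit sphere $S^2\subset\Im\H$ by writing $a$ as a positive multiple of $\det(w_A,\,\cdot\,)e$ with $e\in S^2$.
Let $\sigma_A\in H^2(\Sigma_A)$ be the Chern class of the Hopf bundle.
An odd reordering of $A$ negates $\sigma_A$, so we may identify $\sigma_Au_A$ with $[A]\in C_{n-2}$.
Then $F\subset C_{n-2}$.

For $q\notin A$, the restriction of $u_q$ is the Chern class of the pullback of the Hopf bundle along
\[a\mapsto a(w_q)/|a(w_q)|=\sign(\Delta_{(A,q)})e.\]
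It therefore equals $\sign(\Delta_{(A,q)})\sigma_A$.
So $[A,q]$ restricts to $\sigma_Au_A$, while $[B]$ restricts to zero if $A\not\subset B$, because $\sigma_A^2=0$.
This says that $C_{n-1}\to F\subset C_{n-2}$ is $(-1)^{n-1}\partial$.
Its kernel is $\ZZ$.
Its cokernel embeds in $C_{n-2}/\partial C_{n-1}$, which is torsion-free since the simplex is acyclic.
\end{proof}

\section{The group $G_\Omega$.}\label{Group}
Let $C'_\ast\subset C_\ast$ be the subcomplex of faces that avoid the vertex $m$, with boundary $\partial'$.
Let $D\colon C_{n-1}\to C'_{n-2}$ be $\partial$ followed by deletion of the faces containing $m$.
Let $c$ be the diagonal operator on $C_{n-1}$ with entries $|\Delta_B|$.
Write $\phi\colon C_{n-1}\to\Sym^nL$ for the map $[B]\mapsto V_B$, so that $G_\Omega=\Sym^nL/\phi(\ZZ)$.
Both $\ZZ$ and $\Sym^nL$ have rank $\binom{m-1}{n}$.

\begin{prop}\label{GProp}
Let $\Omega$ be nondegenerate.
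Then $\phi|\ZZ$ has determinant $\pm\det(DcD^t)$, and $\det(DcD^t)$ is the positive sum in \eqref{Order}.
These identities hold for real $\Omega$ too.
If $\Omega$ is admissible, then $G_\Omega\cong\operatorname{coker}(DcD^t)$.
\end{prop}

We begin with a classical identity, for which we include a proof.

\begin{lemma}\label{DetLemma}
With respect to the monomial basis of $\Sym^nL$, the products $\prod_{p\in B}v_p$, for $B\subset[m-1]$ of size $n$, have determinant
\[\pm\prod_{A\subset[m-1],\ |A|=n-1}\Delta_{(m,A)}.\]
\end{lemma}
\begin{proof}
The factors in this product are the $k\times k$ minors of the first $m-1$ rows of $\Omega$.
Regard the entries of those rows as indeterminates.
The determinant and the product are homogeneous of the same degree $n\binom{m-1}n=k\binom{m-1}k$.

If the minor on a set $J$ of rows vanishes, then the linear forms $v_p$, $p\in J$, have a common nontrivial zero.
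Every $B$ meets $J$, so all the products vanish at that point and their determinant is zero.
The minors are distinct irreducible polynomials, so the determinant is an integer multiple of their product.

Now work over an algebraically closed field of any characteristic, at a matrix whose minors are all nonzero.
For each $B$, the $k-1$ forms indexed by $[m-1]-B$ have a common nontrivial zero, at which no other $v_p$ with $p<m$ vanishes.
The product indexed by $B$ is the only one that is nonzero there.
So the products are independent, and no prime divides the integer multiplier.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GProp}]
For each ordered $(n-1)$-tuple $A$ we have $\sum_q\Delta_{(q,A)}v_q=0$, because the coefficient of $\xi_i$ is a determinant with a repeated column.
Multiplying by $\prod_{p\in A}v_p$ gives $\sum_q|\Delta_{(q,A)}|V_{(q,A)}=0$.
In particular
\begin{equation}\label{Cut}\phi\,cD^t=0.\end{equation}
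Split $C_{n-1}=C'_{n-1}\oplus C'_{n-2}$, where $[A]$ in the second summand stands for $[m,A]$.
Then $D=(\partial'\ \ 1)$ and $c=c'\oplus c''$, and \eqref{Cut} becomes
\[\phi[m,A]=-\phi\bigl(c'\partial'^tc''^{-1}[A]\bigr).\]
The elements $\partial[m,B]=[B]-[m,\partial'B]$, with $B\subset[m-1]$, form a basis of $\ZZ$.
Their images are $\phi\bigl((1+c'\partial'^tc''^{-1}\partial')[B]\bigr)$.
By Lemma \ref{DetLemma} and the identity $\det(1+PQ)=\det(1+QP)$, the determinant of $\phi|\ZZ$ is, up to sign,
\[\det(c'')\det(1+c'\partial'^tc''^{-1}\partial')=\det(c''+\partial'c'\partial'^t)=\det(DcD^t).\]
This is positive, since $D$ is onto and $c$ is positive definite.

The rest of the count is Kalai's argument \cite{Ka}.
The Cauchy--Binet formula gives
\[\det(DcD^t)=\sum_{\mathbf t}(\det D_{\mathbf t})^2\prod_{B\in\mathbf t}|\Delta_B|,\]
where $D_{\mathbf t}$ is the square submatrix on a set $\mathbf t$ of $\binom{m-1}{n-1}$ columns.
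Deleting the faces that contain $m$ maps the cycles in $C_{n-2}$ isomorphically onto $C'_{n-2}$.
Hence $\operatorname{coker}D_{\mathbf t}=\widetilde H_{n-2}(X_{\mathbf t})$, and we obtain \eqref{Order}.

Finally let $\Omega$ be admissible.
A monomial of degree $n$ in the $v_p$ with a repeated factor omits at least $k+1$ of the $v_p$, and these generate $L$.
Rewriting one copy of the repeated factor in terms of them enlarges the support.
By induction $\phi$ is onto.
Since $D$ is onto with kernel $\ZZ$, equation \eqref{Cut} now gives a surjection $\operatorname{coker}(DcD^t)\to G_\Omega$.
The two groups have the same finite order, so it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{Main}.}\label{MainProof}
Let $T$ be $T^m$ or $T^k$.
Write $K^\ast_T$ for the relative cohomology of the map $ET\times_TN_\Omega\to BT$.
There is a Serre spectral sequence, natural in $T$,
\[H^s(BT)\otimes\widetilde H^{t-1}(N_\Omega)\ \Longrightarrow\ K_T^{s+t}.\]
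By Theorem \ref{BorelThm}, $K^i_{T^m}=0$ for $i<2n$, $K^{2n}_{T^m}=\ZZ$, and $K^{2n+1}_{T^m}$ is torsion-free.
Considering the lowest nonzero row, we find that $\widetilde H^i(N_\Omega)=0$ for $i<2n-1$.
For either torus it follows that $K^i_T=0$ for $i<2n$, that $K_T^{2n}=H^{2n-1}(N_\Omega)$, and that
\[0\to K_T^{2n+1}\to H^{2n}(N_\Omega)\to H^2(BT)\otimes H^{2n-1}(N_\Omega)\]
is exact.
Taking $T=T^m$ shows that $H^{2n-1}(N_\Omega)=\ZZ$ and that $H^{2n}(N_\Omega)$ is torsion-free.
Taking $T=T^k$ then shows that $K^{2n+1}_{T^k}$ is torsion-free.

The long exact sequence for $T^k$ gives $H^i(S_\Omega)=H^i(BT^k)$ for $i\leqslant2n-2$, together with
\[0\to H^{2n-1}(S_\Omega)\to\ZZ\xrightarrow{\ \phi\ }\Sym^nL\to H^{2n}(S_\Omega)\to K^{2n+1}_{T^k}\to0.\]
The middle map is $\phi$ by naturality.
By Proposition \ref{GProp} it is injective, and its cokernel $G_\Omega$ has order \eqref{Order}.
Thus $H^{2n-1}(S_\Omega)=0$.
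As $S_\Omega$ is a closed oriented orbifold of dimension $4n-1$, rational Poincar\'e duality shows that $H^{2n}(S_\Omega)$ is finite.
Its torsion-free quotient $K^{2n+1}_{T^k}$ must vanish, so $H^{2n}(S_\Omega)=G_\Omega$.

Now let $\Omega$ be admissible.
The cohomology is free in degrees below $2n$, so integral Poincar\'e duality gives
\[H^{4n-1-i}(S_\Omega)=\Hom(H^i(S_\Omega),\Z),\qquad i\leqslant2n-2.\]
This isomorphism is given by the cup product, so the even classes act by contraction.
Products of odd classes have degree greater than $4n-1$.\qed

\section{The order of $H^4$.}\label{GrowthSec}
From now on $n=2$, $m=k+2$ and $\Delta_{pq}=\det(w_p,w_q)$.
A tuple $w$ of real vectors is \emph{ordered} if $\Delta_{pq}>0$ for all $p<q$.
Every admissible matrix is equivalent to one with $w$ ordered, and we assume this unless we say otherwise.
Then
\[\rho_{pqr}=v_pv_q+v_qv_r-v_pv_r\qquad(p<q<r).\]
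Put $w_{m+1}=-w_1$ and $h_{m+1}=h_1$, and define
\[d_p=\frac{\Delta_{p,p+1}}{h_ph_{p+1}},\qquad\theta=\frac12\sum_{p=1}^md_p.\]
The unit ball $P$ of the norm $\|x\|=\sum_q|\det(x,w_q)|$ on $\R^2$ has vertices $\pm w_p/h_p$, so its area is $2\theta$.
We quote two facts.
The first rests on a formula of Yee \cite{Y}, and the second was conjectured in \cite{HKPT}.

\begin{thm*}[{Gulotta, Herzog, Pufu \cite[(2.22), (2.28)]{GHP}}]
We have $\vol(S_\Omega)=\theta\vol(S^7)$.
Moreover $\sum_{\mathbf t}\prod_{\{p,q\}\in\mathbf t}|\Delta_{pq}|=\theta\prod_ph_p$, where the sum is over the trees on $[m]$.
\end{thm*}

Writing $\tau=|H^4(S_\Omega)|$, we therefore have
\begin{equation}\label{Tau}\tau=\theta\,h_1\cdots h_m.\end{equation}

\begin{proof}[Proof of Theorem \ref{Growth}]
List the numbers $h_p=\|w_p\|$ in increasing order as $h_{(1)},\ldots,h_{(m)}$.
The polygon $P$ contains the parallelogram on the vertices $\pm w_p/h_p$ belonging to the first two, so $\theta h_{(1)}h_{(2)}\geqslant1$.
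For $j\geqslant3$, the polygon $h_{(j)}P$ contains $j$ of the pairs $\pm w_p$.
Their convex hull has the origin in its interior, so by Pick's formula its area is at least $j$.
Hence $h_{(j)}\geqslant\sqrt{j/2\theta}$, and
\[\sum_ph_p\ \geqslant\ (2\theta)^{-1/2}\Bigl(2\sqrt2+\sum_{j=3}^m\sqrt j\Bigr)\ \geqslant\ \tfrac23(2\theta)^{-1/2}m^{3/2}.\]
The polar body of $P$ is a rotation of the zonotope $\sum_p[-w_p,w_p]$, whose area is $2\sum h_p$.
The Blaschke--Santal\'o inequality thus gives $4\theta\sum h_p\leqslant\pi^2$.
Combining the two estimates, $(2\theta)^{-1/2}\geqslant4m^{3/2}/(3\pi^2)$.
Since $m!/2\geqslant(m/e)^k$, equation \eqref{Tau} yields
\[\tau\ \geqslant\ \prod_{j=3}^mh_{(j)}\ \geqslant\ \sqrt{m!/2}\,\Bigl(\frac{4m^{3/2}}{3\pi^2}\Bigr)^k\ \geqslant\ \Bigl(\frac{4m^2}{3\pi^2\sqrt e}\Bigr)^k\ \geqslant\ \Bigl(\frac{m^2}{13}\Bigr)^k.\]

For the upper bound take $w_p=(1,p)$, so that $h_p\leqslant m^2/2$.
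A tree rooted at $1$ is determined by the parent of each other vertex.
So \eqref{Order} gives $\tau\leqslant h_2\cdots h_m\leqslant(m^2/2)^{k+1}$.
\end{proof}

\section{The Massey products.}\label{Massey}
For a real ordered tuple $w$, let $L_\R$ be the real vector space on generators $v_1,\ldots,v_m$ with relations $\sum_pa(w_p)v_p=0$ for $a\in(\R^2)^\ast$.
When $w$ comes from an admissible $\Omega$ this is $L\otimes\R$, and $L$ has the same presentation over $\Z$.
Put $t_p=d_1+\cdots+d_{p-1}$ and
\[y_p=v_p-v_{p+1}\quad(p<m),\qquad y_m=v_m+v_1.\]
We regard bilinear forms on $L_\R$ also as functionals on $\Sym^2L_\R$.

\begin{lemma}\label{Form}
The formula
\[I(v_p,v_q)=\frac{\delta_{pq}}{h_p}+|t_p-t_q|-\theta\]
defines a positive definite form on $L_\R$.
It satisfies $I(\rho_{pqr})=-\theta$ for $p<q<r$, and
\begin{equation}\label{Gram}
I(y_p,y_p)=\frac1{h_p}+\frac1{h_{p+1}}-2d_p,\qquad I(y_{p-1},y_p)=-\frac1{h_p}\quad(p\geqslant2).
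\end{equation}
If $\Omega$ is admissible, the determinant of $I$ on $L$ is $1/(h_1\cdots h_m)$.
\end{lemma}
\begin{proof}
For $0\leqslant p\leqslant m$ put $z_p=\sum_{q\leqslant p}w_q-\sum_{q>p}w_q$.
Then $\det(z_p,w_p)=h_p$ and $\det(z_p,w_{p+1})=h_{p+1}$ for $1\leqslant p\leqslant m$.
It follows that $w_{p+1}/h_{p+1}-w_p/h_p=-d_pz_p$.
The vector
\[F_p=\frac{w_p}{h_p}+\sum_{q=1}^m(|t_p-t_q|-\theta)w_q\]
is therefore the same for all $1\leqslant p\leqslant m+1$.
But $t_{m+1}=2\theta$ gives $F_{m+1}=-F_1$.
So every $F_p$ is zero, which says that $I$ respects the relations in $L_\R$.

Substitution gives the value of $I(\rho_{pqr})$ and the formulas \eqref{Gram}.
It also shows that the Gram matrix of $y_1,\ldots,y_k$ is tridiagonal.
Put $g_p=h_p+h_{p+1}-2\Delta_{p,p+1}$.
Since $\det(z_{p-1},z_p)=2h_p$ and $\det(z_{p-1},z_{p+1})=2g_p$, we have
\[h_pz_{p+1}+h_{p+1}z_{p-1}=g_pz_p\qquad(1\leqslant p<m).\]
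The numbers $c_j=\frac12\det(z_0,z_j)=\sum_{p\leqslant j<q}\Delta_{pq}$ obey the same recurrence, with $c_0=0$ and $c_1=h_1$.
By induction, the $j$th leading minor of the Gram matrix is $c_{j+1}/(h_1\cdots h_{j+1})$.
This is positive for $j\leqslant k$, so $I$ is positive definite.

For $j=k$ the minor is $h_m/(h_1\cdots h_{m-1})$.
In the admissible case, the presentation of $L$ shows that the span of $y_1,\ldots,y_k$ has index $\det(w_1+\cdots+w_{m-1},w_m)=h_m$.
This gives the determinant on $L$.
\end{proof}

Let $S=S_\Omega$.
Choose closed $2$-forms $\hat\xi$ representing the classes $\xi\in L$, and $3$-forms $\gamma(\xi\eta)$ with $d\gamma(\xi\eta)=\hat\xi\hat\eta$.
Define
\[\MM(\xi,\eta,\zeta,\chi)=\int_S\bigl(\gamma(\xi\eta)\hat\zeta-\gamma(\xi\zeta)\hat\eta\bigr)\hat\chi.\]
Up to sign, this is the pairing of the Massey product $\langle\eta,\xi,\zeta\rangle$ with $\chi$.
There is no indeterminacy, because $H^3(S)=0$.
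So $\MM$ is an invariant of the oriented homotopy type.

\begin{prop}\label{MasseyProp}
For a suitable orientation of $S$,
\[\MM(\xi,\eta,\zeta,\chi)=\theta^{-1}\bigl(I(\xi,\eta)I(\zeta,\chi)-I(\xi,\zeta)I(\eta,\chi)\bigr).\]
\end{prop}

The proof uses $S^3$-equivariant cohomology.
The line bundle $l_p$ on $S$ with Chern class $v_p$ is $S^3$-equivariant.
Let $E$ be $\H$, regarded as a left complex vector space with the right action of $S^3$, and let $e=c_2(E)\in H^4_{S^3}(S)$.
Let $S_q\subset S$ be the set where $x_q=0$.

\begin{lemma}\label{Euler}
The set $S_q$ is a single $S^3$-orbit whose stabiliser has order $h_q$, and it is equivariantly Poincar\'e dual to $v_q^2+e$.
In $H^4_{S^3}(S)$ we have $\rho_{pqr}=-e$ for all $p<q<r$.
\end{lemma}
\begin{proof}
The set $S_q$ lies over $\Sigma_{\{q\}}=S^2$, on which $S^3$ is transitive.
Let $T^2=T^m/T^k$.
The fibre of $S_q$ over the point $\det(w_q,\,\cdot\,)i$, suitably scaled, is the quotient of $T^2$ by the circle generated by $w_q$.
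Over this point $x_ps=s^{\sign\Delta_{qp}}x_p$ for unit complex numbers $s$.
So the stabiliser of the point acts on the fibre with weight
\[\pm\det\Bigl(w_q,\sum_p\sign(\Delta_{qp})w_p\Bigr)=\pm h_q.\]
This proves the first claim.

The coordinate $x_q$ is an equivariant section of $l_q\otimes E$, whose Euler class is $v_q^2+e$.
It vanishes transversally, since the $q$th coordinate directions are tangent to $N_\Omega$ wherever $x_q=0$.
This proves the second claim.

Let $\langle x,y\rangle$ be the complex part of $x\bar y$.
This Hermitian product is invariant under right multiplication by $S^3$.
It vanishes exactly when $x\bar y$ anticommutes with $i$, that is, when
\begin{equation}\label{Perp}|y|^2\bar xix+|x|^2\bar yiy=0.\end{equation}
Consider the equivariant complex bundle map
\[f\colon l_q\otimes E\to l_ql_p^{-1}\oplus l_ql_r^{-1},\qquad f(x)=(\langle x,x_p\rangle,\langle x,x_r\rangle).\]
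If $f(x_q)=0$, then by \eqref{Perp} the map $a$ kills both $|x_p|^2w_q+|x_q|^2w_p$ and $|x_r|^2w_q+|x_q|^2w_r$.
If $x_q\neq0$ these vectors have positive determinant, which is impossible as $a\neq0$.
So the section $f(x_q)$ vanishes exactly on $S_q$.

On $S_q$ the vectors $a(w_p)$ and $a(w_r)$ are nonzero and antiparallel, because $w_q$ is a positive combination of $w_p$ and $w_r$.
By \eqref{Perp}, $x_p$ and $x_r$ are then an orthogonal basis of $\H$, so $f$ is an isomorphism along $S_q$.
The two sections therefore have the same cooriented transverse zero set, and the two Euler classes agree:
\[(v_q-v_p)(v_q-v_r)=v_q^2+e.\]
This is the relation $\rho_{pqr}=-e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MasseyProp}]
As $S^3$ acts locally freely, real equivariant cohomology is computed by basic forms, and these vanish in degrees above $4$.
The Gysin sequence gives $H^2_{S^3}(S;\R)=L_\R$ and $H^4_{S^3}(S;\R)=\R e$, with $e\neq0$.
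Let $\psi$ be the Chern--Simons form of a connection.
Then $d\psi$ is basic and represents $e$, and the pullback of $\psi$ along any orbit map $S^3\to S$ has integral $\pm1$.

Choose the $\hat\xi$ to be basic.
We can write
\[\hat\xi\hat\eta=\lambda(\xi\eta)\,d\psi+d\beta(\xi\eta),\]
with $\beta(\xi\eta)$ basic and $\lambda$ a functional on $\Sym^2L_\R$.
The $\rho_{pqr}$ span $\Sym^2L_\R$, so Lemmas \ref{Form} and \ref{Euler} give $\lambda=I/\theta$.
Take $\gamma=\lambda\psi+\beta$.
Basic $7$-forms vanish, and $\int\psi\,d\beta=\int d\psi\,\beta=0$.
Therefore
\[\int_S\gamma(\xi\eta)\hat\zeta\hat\chi=\lambda(\xi\eta)\lambda(\zeta\chi)\int_S\psi\,d\psi.\]
Finally, Lemma \ref{Euler} gives
\[\pm\frac1{h_q}=\int_{S_q}\psi=\int_S\psi(\hat v_q^2+d\psi)=(\lambda(v_q^2)+1)\int_S\psi\,d\psi=\frac1{\theta h_q}\int_S\psi\,d\psi.\]
So $\int_S\psi\,d\psi=\pm\theta$, and the formula follows.
\end{proof}

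\begin{proof}[Proof of Theorem \ref{Volume}]
Use the homotopy equivalence to identify $L'$ with $L$.
By Proposition \ref{MasseyProp}, the forms induced on $\Lambda^2L_\R$ by $I/\sqrt\theta$ and $I'/\sqrt{\theta'}$ agree up to sign.
Both are positive definite, so they are equal.
Hence any two eigenvalues of $I'/\sqrt{\theta'}$ relative to $I/\sqrt\theta$ have product $1$.
There are at least three eigenvalues and they are positive, so all equal $1$.

The kernel $R$ of $\Sym^2L\to H^4(S_\Omega)$ is also preserved, and $I(R)=\theta\Z$ by Lemma \ref{Form}.
Evaluating $I/\sqrt\theta=I'/\sqrt{\theta'}$ on $R$ gives $\theta=\theta'$.
So the volumes agree and $I=I'$.
Taking determinants gives $\prod h_p=\prod h'_p$.
\end{proof}

\section{Rigidity for $b_2\geqslant3$.}\label{RigidSec}
In this section $k\geqslant3$.
We will recover the classes $y_p$ from the lattice $R\cap\ker I$.

For ordered $w$, the group $\ZZ$ is a fixed lattice of quadratic forms on $\R^m$, spanned by the
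\[\tilde\rho_{pqr}=u_pu_q+u_qu_r-u_pu_r\qquad(p<q<r).\]
The map $\phi$ is restriction to the subspace $L_\R^\ast=\{s\in\R^m\mid\sum s_pw_p=0\}$.
Put $Y_p=u_p-u_{p+1}$ for $p<m$ and $Y_m=u_m+u_1$.
These linear forms are independent, and $Y_p$ restricts to $y_p$.
Call two distinct indices \emph{distant} if they are not consecutive modulo $m$.

\begin{lemma}\label{Kernel}
The products $Y_pY_q$, for unordered distant pairs $p,q$, form a basis of the lattice $\ZZ_0=\ZZ\cap\ker(I\circ\phi)$.
\end{lemma}
\begin{proof}
Since $I\circ\phi$ takes the same nonzero value on all the $\tilde\rho_{pqr}$, the group $\ZZ_0$ is generated by their differences.
It suffices to use pairs of increasing triples that differ by $1$ in a single entry.
These differences are
\[Y_p(u_q-u_r),\qquad Y_q(u_p+u_r),\qquad Y_r(u_q-u_p),\]
with $p+1<q$, $q+1<r$ and $r<m$ respectively.
In each case the second factor is a signed sum of $Y$'s whose indices are distant from that of the first.
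Conversely, every product of distant $Y$'s occurs: take $r=q+1$ in the first expression, or $(p,r)=(1,m)$ in the second.
\end{proof}

\begin{prop}\label{RigidProp}
Let $\mathcal K$ be a compact set of real ordered tuples.
There is a nonzero homogeneous polynomial $\Pi$ with the following property.
Suppose that $\Omega$ is admissible, that a positive multiple of $w$ lies in $\mathcal K$, and that $\Pi(w)\neq0$.
If $S_{\Omega'}$ is homotopy equivalent to $S_\Omega$, then $\Omega'$ is equivalent to $\Omega$.
\end{prop}
\begin{proof}
By Theorem \ref{Volume} we may identify $(L',I',R')$ with $(L,I,R)$, and we have $\theta'=\theta$ and $\prod h'_p=\prod h_p$.
For distant $p,q$ let $\Phi_{pq}\in\ZZ$ be the element with $\phi(\Phi_{pq})=y'_py'_q$.
By Lemma \ref{Kernel} applied to $\Omega'$, the $\Phi_{pq}$ form a basis of $\ZZ_0$.

\emph{Step 1: the $\Phi_{pq}$ lie in a finite set that depends only on $\mathcal K$.}
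Put $\kappa(w)=\prod_p(\theta h_p)$.
Since $0<I(v'_p,v'_p)=1/h'_p-\theta$, each $\theta h'_p$ is less than $1$.
Their product is $\kappa(w)$, so each is at least $\kappa(w)$.
By \eqref{Gram},
\[\theta^{-1}I(y'_p,y'_p)\leqslant2/\kappa(w).\]
The form $I/\theta$ gives the Hilbert--Schmidt norm on $\Sym^2L_\R$.
By Proposition \ref{GProp} it pulls back to a norm $\|\cdot\|_w$ on $\ZZ\otimes\R$, and we have $\|\Phi_{pq}\|_w\leqslant2/\kappa(w)$.
Both $\|\cdot\|_w$ and $\kappa(w)>0$ are continuous in $w$ and unchanged by scaling $w$.
By compactness, the $\Phi_{pq}$ lie in a finite set $\mathcal F\subset\ZZ$ depending only on $\mathcal K$.

\emph{Step 2: the choice of $\Pi$.}
We impose two requirements on the $k$-plane $L_\R^\ast\subset\R^m$.
\begin{enumerate}
\item Each member of $\mathcal F$ of rank at least $3$ restricts to a form of rank at least $3$.
\item Any two independent real linear forms, each dividing a nonzero member of $\mathcal F$, have independent restrictions.
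\end{enumerate}
Up to scalars these are finitely many conditions.
Since $k\geqslant3$, each fails only on a proper algebraic subset of the Grassmannian.
So we can choose $\Pi\neq0$ such that all of them hold when $\Pi(w)\neq0$.

\emph{Step 3: factorisation.}
The form $y'_py'_q$ is indefinite of rank $2$, because $y'_p$ and $y'_q$ are nonzero and $I$-orthogonal.
By (1), $\Phi_{pq}$ also has rank $2$.
It is thus a product of two real linear forms that restrict to $y'_p$ and $y'_q$.
By (2), the form restricting to $y'_p$ does not depend on $q$.
Calling it $X_p$, we have $\Phi_{pq}=X_pX_q$ for all distant $p,q$.

The products $X_pX_q$ and $Y_pY_q$ span the same space of quadrics.
The latter have no common null vector as bilinear forms, so $X_1,\ldots,X_m$ are independent.
In the coordinates $Y_p$, the common zero set of these quadrics is the union of the $m$ coordinate planes belonging to cyclically consecutive indices.
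The same is true in the coordinates $X_p$.
The coordinate axes are the lines in which two of the planes meet.
Hence $X_p=\epsilon_pY_{\sigma(p)}$, for real numbers $\epsilon_p$ and a dihedral permutation $\sigma$.

Both families of products are bases of $\ZZ_0$, so $|\epsilon_p\epsilon_q|=1$ for distant $p,q$.
For $m\geqslant5$ the graph of distant pairs is connected and contains an odd cycle.
Therefore every $\epsilon_p$ is $\pm1$.

\emph{Step 4: conclusion.}
We may replace $w'$ by $(w'_2,\ldots,w'_m,-w'_1)$, or reverse its order together with the orientation of $\Z^2$.
These equivalences keep $w'$ ordered, and up to signs they permute the $y'_p$ by generators of the dihedral group.
So we may assume that $y'_p=\pm y_p$ for all $p$.
By \eqref{Gram}, $I(y_{p-1},y_p)$ and $I(y'_{p-1},y'_p)$ are both negative, so all the signs are equal.
After negating the identification $L'=L$ if necessary, $y'_p=y_p$ for all $p$.
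Since $2v_1=y_1+\cdots+y_m$, we get $v'_p=v_p$ for all $p$.
This says that $\Omega'\in\Omega\,GL_k(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rigidity}(1)]
Let $\varepsilon>0$.
The real tuples with some $\Delta_{pq}=0$ form a closed null set.
So there is a compact set $\mathcal K$ of ordered tuples such that, for large $Y$, all but $\varepsilon Y^{2m}$ of the integer tuples in $[-Y,Y]^{2m}$ can be brought into $Y\mathcal K$ by permutations and sign changes.
The polynomial $\Pi$ vanishes at only $O(Y^{2m-1})$ integer points of this cube.
Proposition \ref{RigidProp} applies to all the other admissible tuples, and $\varepsilon$ is arbitrary.
\end{proof}

\section{The case $b_2=2$.}\label{Two}
Now let $k=2$.
We will see that the tuples of size $Y$, which number about $Y^8$, mostly fall into only $Y^{6+o(1)}$ homotopy types.

Orient $S_\Omega$ as in Proposition \ref{MasseyProp}.
By Lemma \ref{Form} and \eqref{Tau}, any basis $\xi,\eta$ of $L$ satisfies
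\begin{equation}\label{MTwo}\MM(\xi,\xi,\eta,\eta)=\frac{\det I}\theta=\frac1\tau.\end{equation}
Thus $\tau$ determines $\MM$.
Let $b$ be the linking form of $S_\Omega$, pulled back to $\Sym^2L$.
Its radical is $R$, so $b$ determines $G_\Omega$ and $\tau$.

Let $K=K(L^\ast,2)$, and let $\bar p$ denote the spin class $p_1/2$.
Put
\[U=H^4(K\times B\mathrm{Spin})=\Sym^2L\oplus\Z\bar p.\]
Let $V$ be a compact spin $8$-manifold over $K$ whose boundary has no rational cohomology in degrees $3$ and $4$.
The intersection pairing of $V$ gives a rational symmetric form $Q_V$ on $U$.
Modulo $\Z$ and up to a universal sign, $Q_V$ is the pullback of the linking form of $\partial V$.
By Stokes' theorem, again up to a universal sign,
\begin{equation}\label{Stokes}
Q_V(\xi\eta,\zeta\chi)-Q_V(\xi\zeta,\eta\chi)=\MM_{\partial V}(\xi,\eta,\zeta,\chi).
\end{equation}

\begin{thm*}[{Kreck \cite[Theorem 6]{K1}, \cite{K2}}]
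The group $\Omega_7^{\mathrm{Spin}}(K)$ is zero.
Let $M$ and $M'$ be closed simply connected spin $7$-manifolds with torsion-free $H_2$, and with $H^4$ finite and generated by products of degree $2$ classes.
Suppose that identifications $H^2(M)=L=H^2(M')$ induce an isomorphism on $H^4$ preserving $\bar p$.
If some spin bordism $V$ from $M$ to $M'$ over $K$ has signature $0$ and $Q_V=0$, then $M$ and $M'$ are diffeomorphic.
\end{thm*}

\begin{lemma}\label{Bounded}
There is an absolute bound on the number of homotopy types of $S_\Omega$ with $k=2$ and a given isomorphism class of $(L,b)$.
\end{lemma}
\begin{proof}
Identify the pairs $(L,b)$ throughout such a family.
This identifies the groups $H^4$ with a single group $G$ on three generators.
Since $|G/192G|\leqslant192^3$, we may assume that $\bar p$ is constant modulo $192G$.

Every class in $H^4(S_\Omega)$ is $\bar p$ of a stable spin bundle, because $B\mathrm{Spin}\to K(\Z,4)$ is $8$-connected.
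The stable stems in degrees $1$ to $6$ have orders $2,2,24,1,1,2$.
So $192$ times any stable bundle on $S_\Omega$ is fibre homotopy trivial, and gives a degree one normal map.
There is no simply connected surgery obstruction in dimension $7$ \cite{Br}.
Hence we can replace each $S_\Omega$ by a homotopy equivalent smooth manifold, changing $\bar p$ by any element of $192G$.
We do this so that $\bar p$ is constant.

Let $V$ be a bordism over $K$ between two of the new manifolds.
Their linking forms agree on $U$, so $Q_V$ is integral.
By \eqref{MTwo} and \eqref{Stokes}, $Q_V(\xi\eta,\zeta\chi)$ is symmetric in all four variables.
Let $\Lambda$ be the lattice of pairs $(s,Q)$, where $s\in\Z$ and $Q$ is a symmetric form on $U$ with these two properties.
Closed manifolds give a subgroup $\Lambda_0\subset\Lambda$.
It has finite index, since the signature and the numbers $\bar p^2$, $\bar p\xi\eta$ and $\xi\eta\zeta\chi$ are independent coordinates on $\Omega_8^{\mathrm{Spin}}(K)\otimes\Q$.

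The class of $(\operatorname{signature}V,Q_V)$ in $\Lambda/\Lambda_0$ is additive under composition of bordisms.
When it vanishes, we can add a closed manifold to $V$ and apply Kreck's theorem.
So the new manifolds lie in at most $|\Lambda/\Lambda_0|$ diffeomorphism types.
\end{proof}

\begin{lemma}\label{Count}
Fix $\ell_0\geqslant2$ and $\tau=\tau_0\tau_1$, where $\tau_0$ is the part of $\tau$ composed of primes at most $\ell_0$.
Among the $S_\Omega$ with $k=2$, with $|G_\Omega|=\tau$, and with $G_\Omega$ cyclic at every prime above $\ell_0$, there are at most $\tau_0^62^{\omega(\tau)}$ isomorphism classes of $(L,b)$.
Here $\omega(\tau)$ is the number of primes dividing $\tau$.
\end{lemma}
\begin{proof}
Fix a basis $\xi,\eta$ of $L$.
The part of $b$ at the primes dividing $\tau_0$ is a symmetric $3\times3$ matrix over $\Z/\tau_0$, so it takes at most $\tau_0^6$ values.

Let $\ell>\ell_0$ be prime, and let $\ell^j>1$ exactly divide $\tau$.
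The $\ell$-part of $b$ has the form $c\,f\otimes f/\ell^j$, where $c$ is a unit and $f\colon\Sym^2L\to\Z/\ell^j$ is a symmetric bilinear form on $L$.
Applying \eqref{MTwo} and \eqref{Stokes} to a coboundary of $S_\Omega$ gives
\[b(\xi^2,\eta^2)-b(\xi\eta,\xi\eta)=\pm1/\tau,\]
with a universal sign.
So $\det f$ is a unit, and it determines $c$.
By rescaling $f$ we can arrange that $\det f$ is $1$ or a fixed non-square.
As $\ell$ is odd, $f$ is equivalent to $\operatorname{diag}(1,\det f)$ under $SL_2(\Z/\ell^j)$.
This leaves two possibilities for each $\ell$.
The map $SL_2(\Z)\to SL_2(\Z/\tau)$ is onto, so one change of basis achieves all these normalisations together.
\end{proof}

\begin{lemma}\label{Isometry}
If $S_\Omega$ and $S_{\Omega'}$ are isometric, then $\Omega$ and $\Omega'$ are equivalent.
\end{lemma}
\begin{proof}
The metric cones are not flat, so they have holonomy $Sp(2)$.
Their parallel complex structures are thus determined by the metric, and an isometry conjugates the groups of $3$-Sasakian automorphisms.
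These groups have rank at most $2$ \cite{Bi2}, so $T^m/T^k$ is a maximal torus.
We may therefore take the isometry to be equivariant for some isomorphism of these tori.
By Lemma \ref{Orbits}, the nontrivial stabilisers are the circles generated by the $w_p$.
So the sets $\{\pm w_p\}$ and $\{\pm w'_p\}$ correspond under $GL_2(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rigidity}(2)]
We may assume that $\delta<1/3$.
Let $\varepsilon>0$.
We discard at most $\varepsilon Y^8$ of the admissible tuples in $[-Y,Y]^8$, for large $Y$, in three stages.

First, we keep only tuples for which $w/Y$ lies in a fixed compact set where no $\Delta_{pq}$ vanishes.
An element of $GL_2(\Z)$ relating two such tuples has bounded entries.
So by Lemma \ref{Isometry} each isometry class contains $O_\varepsilon(1)$ of them.

Second, we arrange that $G_\Omega$ is cyclic at all primes above some $\ell_0$.
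By Proposition \ref{GProp}, the full $4\times4$ Laplacian, with entries $h_p$ and $-|\Delta_{pq}|$, has cokernel $G_\Omega\oplus\Z$.
If $G_\Omega$ is not cyclic at $\ell$, then $\ell$ divides every $2\times2$ minor of this matrix.
For ordered $w$, the Pl\"ucker relation shows that two of these minors are
\begin{align*}
\Delta_{13}\Delta_{24}-\Delta_{14}\Delta_{23}&=\Delta_{12}\Delta_{34},\\
\Delta_{12}\Delta_{34}-\Delta_{13}\Delta_{24}&=-\Delta_{14}\Delta_{23}.
\end{align*}
They are coprime polynomials in $w$.
Ekedahl's sieve \cite[Lemma 5.1]{P} states that the integer points at which two coprime polynomials share a prime factor above $\ell_0$ have upper density tending to $0$ as $\ell_0\to\infty$.
This allows us to choose $\ell_0$.

Third, we bound the $\ell_0$-smooth part $\tau_0$ of $\tau$.
The value $\tau$ is given by one of finitely many nonzero polynomials in $w$, according to the signs of the $\Delta_{pq}$.
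So for each prime $\ell\leqslant\ell_0$, the tuples with $\ell^j\mid\tau$ have upper density tending to $0$ as $j\to\infty$.
We may therefore assume that $\tau_0=O_\varepsilon(1)$.

Formula \eqref{Order} gives $\tau\leqslant128Y^6$, and $2^{\omega(\tau)}=Y^{o(1)}$.
By Lemmas \ref{Bounded} and \ref{Count}, the remaining tuples lie in at most $Y^{6+o(1)}$ homotopy types.
A type with fewer than $\tau^{1/3-\delta}$ isometry classes contains $O_\varepsilon(Y^{2-6\delta})$ of them.
All such types together account for at most $Y^{8-6\delta+o(1)}=o(Y^8)$ of the remaining tuples.
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi1} R. Bielawski, \emph{Betti numbers of $3$-Sasakian quotients of spheres by tori}, Bull. London Math. Soc. 29 (1997), 731--736.
\bibitem{Bi2} R. Bielawski, \emph{Complete hyperk\"ahler $4n$-manifolds with a local tri-Hamiltonian $\R^n$-action}, Math. Ann. 314 (1999), 505--528.
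\bibitem{BGM1} C. P. Boyer, K. Galicki and B. M. Mann, \emph{The geometry and topology of $3$-Sasakian manifolds}, J. Reine Angew. Math. 455 (1994), 183--220.
\bibitem{BGM2} C. P. Boyer, K. Galicki and B. M. Mann, \emph{A note on smooth toral reductions of spheres}, Manuscripta Math. 95 (1998), 149--158.
\bibitem{BGMR} C. P. Boyer, K. Galicki, B. M. Mann and E. G. Rees, \emph{Compact $3$-Sasakian $7$-manifolds with arbitrary second Betti number}, Invent. Math. 131 (1998), 321--344.
\bibitem{Br} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.
\bibitem{CEZ} T. Chinburg, C. Escher and W. Ziller, \emph{Topological properties of Eschenburg spaces and $3$-Sasakian manifolds}, Math. Ann. 339 (2007), 3--20.
\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020).
\bibitem{DKM} A. M. Duval, C. J. Klivans and J. L. Martin, \emph{Critical groups of simplicial complexes}, Ann. Comb. 17 (2013), 53--70.
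\bibitem{FIM} M. Fern\'andez, S. Ivanov and V. Mu\~noz, \emph{Formality of $7$-dimensional $3$-Sasakian manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 297--309.
\bibitem{GHP} D. R. Gulotta, C. P. Herzog and S. S. Pufu, \emph{From necklace quivers to the $F$-theorem, operator counting, and $T(U(N))$}, J. High Energy Phys. (2011); arXiv:1105.2817.
\bibitem{H} R. A. Hepworth, \emph{The topology of certain $3$-Sasakian $7$-manifolds}, Math. Ann. 339 (2007), 733--755.
\bibitem{HT} R. A. Hepworth, \emph{Generalized Kreck--Stolz invariants and the topology of certain $3$-Sasakian $7$-manifolds}, thesis, University of Edinburgh, 2005.
\bibitem{HKPT} C. P. Herzog, I. R. Klebanov, S. S. Pufu and T. Tesileanu, \emph{Multi-matrix models and tri-Sasaki Einstein spaces}, Phys. Rev. D 83 (2011); arXiv:1011.5487.
\bibitem{Ka} G. Kalai, \emph{Enumeration of $\Q$-acyclic simplicial complexes}, Israel J. Math. 45 (1983), 337--351.
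\bibitem{K1} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.
\bibitem{K2} M. Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, J. Topol. 11 (2018); arXiv:1805.02391.
\bibitem{P} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.
\bibitem{Y} H.-U. Yee, \emph{AdS/CFT with tri-Sasakian manifolds}, Nuclear Phys. B 774 (2007); arXiv:hep-th/0612002.
\end{thebibliography}

\end{document}
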